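\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathsf{d}}

\title{A short proof that subRiemannian structures violate\\ Riemannian Brunn--Minkowski inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
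\maketitle

\begin{abstract}
We give an elementary proof of Juillet's theorem on small mid sets in strictly subRiemannian structures, with the same constant. The two sets are placed at the ends of a geodesic segment that almost maximizes a normalized Jacobian. This choice makes the theories of ample geodesics, conjugate points and smoothness of the distance unnecessary.
\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C17, 53C23, 28A75

\section{Statement of the results}

Let $M$ be a smooth connected manifold of dimension $n\geq 3$ with a subRiemannian structure of possibly varying rank. This means that a Euclidean vector bundle $\mathbb U$ over $M$ is mapped to $TM$ by a smooth morphism, and that the images of its sections satisfy the H\"ormander condition. We write $\Delta_x\subset T_xM$ for the image of $\mathbb U_x$ and $\d$ for the associated distance. We assume that $(M,\d)$ is complete and that the structure is \emph{strictly} subRiemannian: $\dim\Delta_x\leq n-1$ for every $x$. Finally, $\mu$ is a measure with smooth positive density.

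A curve $c:[s,t]\to M$ is a \emph{minimizing segment} if, for some constant $v$, we have $\d(c(\tau),c(\tau'))=v|\tau-\tau'|$ for all $\tau,\tau'$. By completeness any two points are joined by such a curve. The \emph{mid set} $M_r(A,B)$ of ratio $r$ consists of the points $c(r)$, where $c:[0,1]\to M$ is a minimizing segment from a point of $A$ to a point of $B$. For $r=1/2$ we call these points \emph{mid points}.

\begin{them}[Juillet \cite{Ju21}]\label{thm:main}
Let $(M,\d,\mu)$ be as above and let $\N$ be its minimal geodesic dimension. For every $\eps>0$ and every nonempty open set $U\subset M$ there are compact sets $A,B\subset U$ such that $0<\mu(A)=\mu(B)<\infty$, the set $M_{1/2}(A,B)$ is compact, and
\[
2^{\N-n}\,\mu\big(M_{1/2}(A,B)\big)\leq(1+\eps)\,\mu(B).
\]
\end{them}

We make two comments on the statement.
\begin{itemize}
\item Taking $\diam U<R$ gives Theorem 1.1 of \cite{Ju21} in full. In that theorem the ratio is some $r\in\,]0,1[$, and the two measures agree only up to a factor $1\pm\eps$.
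\item The integer $\N$ is recalled in Definition \ref{def:geodim}. It is at least $n+2$.
\end{itemize}

\begin{cor}[\cite{Ju21}]\label{cor:BM}
For all $K\in\R$ and $N\in[1,\infty[$, the space $(M,\d,\mu)$ satisfies neither the Brunn--Minkowski inequality $\mathsf{BM}(K,N)$ nor the curvature-dimension condition $\mathsf{CD}(K,N)$.
\end{cor}

We keep Juillet's geometric idea \cite{Ju09,Ju10,Ju21}. Two tiny sets sit at the ends of a geodesic, and their shapes are matched so that the volume of the mid set is governed by $2^n$ times a Jacobian of the mid point map. The difficulty is to find a segment for which this map is smooth and has a small Jacobian at \emph{both} ends. For this, \cite{Ju21} imports geodesics that are ample at all times and the exact contraction rate along them \cite{ABR}, as well as the theory of smooth and conjugate points \cite{Agr}. It then selects the ends by an uncountability argument and the ratio by means of a geodesic inverse map. Magnabosco and Rossi \cite{MRfin} simplified this scheme while extending Corollary \ref{cor:BM} to subFinsler structures, and they already work with the ratio $1/2$. They still need geodesics without abnormal subsegments, the regularity of the distance and the geodesic inverse, and they bound the contraction exponent from below by $n+1$.

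Our argument is the following. Along a short normal geodesic, let $j(s,t)$ be the Jacobian of the exponential map from time $s$ to time $t$. Choose $s<t$ so that
\[
\frac{|j(s,t)|}{|t-s|^{\N}}\quad\text{is almost maximal.}
\]
Then, on each half of $[s,t]$, $|j|$ is at most $(1+\eps)2^{-\N}|j(s,t)|$. This is the required estimate at both ends. No asymptotic equivalent is needed: it suffices that the supremum be finite and nonzero.

Section \ref{sec:prelim} derives these two facts from one integral formula, and checks that short normal geodesics are unique minimizers. Section \ref{sec:proof} proves the theorem. Section \ref{sec:conseq} deduces the corollary and discusses related work. Apart from calculus, ordinary differential equations and the first properties of $\d$, everything used for Theorem \ref{thm:main} is proved here.

\section{Minimality and Jacobians}\label{sec:prelim}

After shrinking $U$, we identify it with an open subset of $\R^n$ on which $\mu$ is the Lebesgue measure. (If $\mu$ has density $f$ in a chart, replace the coordinate $x_1$ by $\int f\,\dd x_1$.) We may also assume that $\mathbb U$ has an orthonormal frame over $U$. Its images $X_1,\dots,X_\ell$ are the columns of a matrix $X(x)$, so that $\Delta_x=\im X(x)$. Recall from \cite[Chapter 3]{ABB} that $\d$ induces the manifold topology. Recall also that a curve $c$ in $U$ is $v$-Lipschitz for $\d$ if and only if it solves $\dot c=X(c)u$ for a measurable \emph{control} $u$ with $|u|\leq v$.

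Let $\psi_t$ be the local flow on $T^*U=U\times\R^n$ of the Hamiltonian $H(x,p)=\frac12|X(x)^\top p|^2$. For $\lambda=(x,p)$ we write
\[
\psi_t(\lambda)=(\gamma_\lambda(t),q_\lambda(t)),\qquad
D\psi_t(\lambda)=\begin{pmatrix}F_t&J_t\\ \hat F_t&\hat J_t\end{pmatrix},
\]
and we omit $\lambda$ when it is fixed. The \emph{normal geodesic} $\gamma$ has control $u=X(\gamma)^\top q$, of constant norm $\sqrt{2H(\lambda)}$. The block $J_t=\partial_p\gamma(t)$ is the differential of the exponential map at time $t$. The block $F_t=\partial_x\gamma(t)$ satisfies $F_0=\Id$.

Let $P_t$ be the linearization along $\gamma$ of the flow of $\sum_iu_i(t)X_i$, that is,
\[
\dot P_t=Z_tP_t,\qquad P_0=\Id,\qquad Z_t=\textstyle\sum_iu_i(t)\,DX_i(\gamma(t)).
\]
We set $E_t=P_t^{-1}X(\gamma(t))$.

\begin{defi}[Geodesic dimension, \cite{ABR,Ju21}]\label{def:geodim}
Let $\F^i$ be the span of the derivatives at $0$, of order less than $i$, of the smooth curves $t\mapsto\xi(t)\in P_t^{-1}\Delta_{\gamma(t)}=\im E_t$. Put $k_i=\dim\F^i$, with $\F^0=\{0\}$. The covector $\lambda$ is \emph{ample} if $k_i=n$ for some $i$. We set
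\[
\N_\lambda=\sum_{i\geq1}(2i-1)(k_i-k_{i-1})
\]
if $\lambda$ is ample, and $\N_\lambda=\infty$ otherwise. The \emph{minimal geodesic dimension} $\N$ is the minimum of $\N_\lambda$ over all of $T^*M$.
\end{defi}

Since $k_1=\dim\Delta_x\leq n-1$, we have $\N_\lambda\geq k_1+3(n-k_1)\geq n+2$. The statement of Theorem \ref{thm:main} presupposes that $\N$ is finite. This is known \cite{ABR}, and Remark \ref{rem:finite} gives an independent proof.

The first lemma is the classical calibration argument for local minimality (compare \cite[Theorem 1.14]{Mt}), with the covector as a parameter.

\begin{lem}\label{lem:min}
For every $\lambda_0\in T^*U$ there are an open neighborhood $W$ and a time $T>0$ with the following properties. For $\lambda\in W$, the curve $\gamma_\lambda$ is defined on $[0,T]$ and $F_t(\lambda)$ is invertible there. Moreover, for $0\leq s<t\leq T$, the restriction $\gamma_\lambda|_{[s,t]}$ is the unique minimizing segment on $[s,t]$ from $\gamma_\lambda(s)$ to $\gamma_\lambda(t)$.
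\end{lem}

\begin{proof}
As $F_0=\Id$, the map $(t,x,p)\mapsto(t,\gamma_{x,p}(t),p)$ is a diffeomorphism from a neighborhood $O$ of $(0,\lambda_0)$ onto an open product $I\times V\times V'$. In particular $F_t$ is invertible on $O$. For fixed $p\in V'$ define $S$ on $I\times V$ by
\[
S(t,y)=p\cdot x+tH(x,p),\qquad\text{where }(y,q)=\psi_t(x,p).
\]
This is the method of characteristics. Since $H$ is quadratic in the covector, Hamilton's equations give $q\cdot\dot y=2H$ and $\frac{\dd}{\dd t}(q^\top F_t)=\partial_x(H\circ\psi_t)=\partial_xH(x,p)$, whence $\dd S=q\cdot\dd y-H\,\dd t$. With $h(t,y)=X(y)^\top\nabla_yS(t,y)$, we thus have $\partial_tS=-\frac12|h|^2$. So every curve $c$ in $V$ with control $u$ satisfies
\begin{equation}\label{eq:calib}
2\,\frac{\dd}{\dd\tau}S(\tau,c(\tau))=|u(\tau)|^2-|u(\tau)-h(\tau,c(\tau))|^2 .
\end{equation}

Choose $W$ and $T$ so that $[0,T]\times W\subset O$ and so that, for $\lambda=(x,p)\in W$ and $v=\sqrt{2H(\lambda)}$, the closed $\d$-ball of center $x$ and radius $vT$ lies in $V$. Let $c:[s,t]\to M$ be any minimizing segment from $\gamma_\lambda(s)$ to $\gamma_\lambda(t)$. It is $v$-Lipschitz, so it stays in $V$ and has a control with $|u|\leq v$. The integral of \eqref{eq:calib} over $[s,t]$ is the same for $c$ and for $\gamma_\lambda$, and for $\gamma_\lambda$ the right-hand side equals $v^2$. This forces $u=h(\tau,c)$ almost everywhere. Both curves therefore solve $\dot c=X(c)h(\tau,c)$, and they coincide.
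\end{proof}

The next two identities are standard for linear Hamiltonian systems. See \cite{BR} for related computations with subRiemannian Jacobi fields.

\begin{lem}\label{lem:gram}
We have $J_{-t}(\psi_t\lambda)=-J_t(\lambda)^\top$. Moreover, as long as $F_t$ remains invertible,
\begin{equation}\label{eq:gram}
J_t=F_tG_t,\qquad\text{where}\quad G_t=\int_0^tY_sY_s^\top\,\dd s,\quad Y_s=F_s^{-1}X(\gamma(s)).
\end{equation}
\end{lem}

\begin{proof}
The matrix $D\psi_t$ is symplectic, so its inverse is
$\left(\begin{smallmatrix}\hat J^\top&-J^\top\\-\hat F^\top&F^\top\end{smallmatrix}\right)$.
This gives the first identity. It also gives $F^\top\hat F=\hat F^\top F$ and $F^\top\hat J-\hat F^\top J=\Id$, hence $F^\top(\hat J-\hat FF^{-1}J)=\Id$. Differentiating $\dot\gamma=H_p(\gamma,q)$ with respect to $x$ and $p$, we get $\dot F=H_{px}F+XX^\top\hat F$ and $\dot J=H_{px}J+XX^\top\hat J$. Therefore
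\[
\frac{\dd}{\dd t}(F^{-1}J)=F^{-1}(\dot J-\dot FF^{-1}J)=F^{-1}XX^\top(\hat J-\hat FF^{-1}J)=YY^\top ,
\]
and we integrate from $J_0=0$.
\end{proof}

\begin{pro}\label{pro:two}
\begin{enumerate}
\item[\textup{(i)}] For every $\lambda\in T^*U$ and every positive integer $\nu\leq\N_\lambda$, we have $\det J_t(\lambda)=O(|t|^\nu)$ as $t\to0$.
\item[\textup{(ii)}] If $W$ and $T$ are as in Lemma \ref{lem:min}, then $\det J_T(\lambda)\neq0$ for some $\lambda\in W$.
\end{enumerate}
\end{pro}

Part (i) corresponds to the easy half of \cite[Lemma 6.27]{ABR}. Part (ii) is a form of Agrachev's theorem that the exponential map has regular points \cite{Agr}. We prove it by the rank argument familiar from the Chow--Rashevskii theorem.

\begin{proof}
(i) Differentiating $\dot\gamma=X(\gamma)u$ with respect to $x$ gives $\dot F=ZF+XQ$, where $Q_t=\partial_xu(t)$. Hence $P_t^{-1}F_t=\Id+\int_0^tE_sQ_s\,\dd s$. Multiplying on the right by $Y_t$, we obtain
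\begin{equation}\label{eq:EY}
Y_t=E_t-\Big(\int_0^tE_sQ_s\,\dd s\Big)Y_t .
\end{equation}
Take an orthonormal basis $e_1,\dots,e_n$ whose first $k_i$ vectors span $\F^i$, for every $i$. Put $w_\alpha=i$ when $k_{i-1}<\alpha\leq k_i$. If $\lambda$ is not ample, put $w_\alpha=\nu$ for the remaining indices. In both cases $e_\alpha\perp\F^{w_\alpha-1}$ and $\sum_\alpha(2w_\alpha-1)\geq\nu$.

Taylor's formula gives $e_\alpha^\top E_t=O(|t|^{w_\alpha-1})$, and by \eqref{eq:EY} the same bound holds for $e_\alpha^\top Y_t$. Thus $e_\alpha^\top G_te_\beta=O(|t|^{w_\alpha+w_\beta-1})$. Every term in the expansion of $\det G_t$ is then $O(|t|^\nu)$, and \eqref{eq:gram} concludes.

(ii) Fix $x$ in the projection of $W$. Consider the map $p\mapsto\gamma_{x,p}(T)$ on the open set $\{p:(x,p)\in W\}$. Its differential is $J_T$. If $G_Te=0$, then $\int_0^T|Y_s^\top e|^2\,\dd s=0$, so $Y_T^\top e=0$. As $G_T$ is symmetric, this means that $\im G_T\supset\im Y_T$. Applying $F_T$, we get
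\[
\im J_T\supset\Delta_{\gamma(T)} .
\]
Near a point $p$ where the rank of $J_T$ is largest, this rank is constant. A neighborhood of $p$ is therefore mapped onto a submanifold $\Sigma$ whose tangent spaces are the spaces $\im J_T$. The fields $X_i$ are tangent to $\Sigma$, hence so are their iterated brackets. By the H\"ormander condition $\dim\Sigma=n$, so $J_T(x,p)$ is invertible.
\end{proof}

\begin{rem}[Finiteness of $\N$]\label{rem:finite}
Let $\V_\lambda(t)$ be the span of the columns of $E_t(\lambda)$ and of all their derivatives at time $t$. The set $\Omega\subset T^*U$ on which $\dim\V_\lambda(0)$ is largest is open. Choose $W$ and $T$ as in Lemma \ref{lem:min}, with $\psi_t(W)\subset\Omega$ for $t\in[0,T]$, and take $\lambda$ from (ii). Since $E_s(\psi_t\lambda)=P_t(\lambda)E_{t+s}(\lambda)$, the space $\V_\lambda(t)=P_t^{-1}\V_{\psi_t\lambda}(0)$ has constant dimension on $[0,T]$. It is spanned by smooth curves whose derivatives remain in it, so it does not depend on $t$. By \eqref{eq:EY} it contains every $\im Y_t$, hence also $\im G_T=\R^n$. So $\lambda$ is ample and $\N<\infty$.
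\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{Jacobians of the mid point map}
We first select the two points near which the sets will lie.

\begin{pro}\label{pro:mid}
For every $\eps>0$ there are $a,b\in U$ such that every pair $(x,y)$ close to $(a,b)$ has a unique mid point $\M(x,y)\in U$, the map $\M$ is smooth, and its partial differentials $L_1,L_2$ at $(a,b)$ satisfy
\[
|\det L_1|,\ |\det L_2|<(1+\eps)\,2^{-\N}.
\]
\end{pro}

\begin{proof}
Take $W$, $T$ and $\lambda$ as in Proposition \ref{pro:two}(ii). Consider the smooth function
\[
j(s,t)=\det J_{t-s}(\psi_s\lambda),\qquad s,t\in[0,T].
\]
We have $j(0,T)\neq0$, and $|j(s,t)|=|j(t,s)|$ by Lemma \ref{lem:gram}. By Proposition \ref{pro:two}(i), applied to each $\psi_s\lambda$, the derivatives $\partial_t^ij$ with $i<\N$ vanish on the diagonal. As $\partial_t^{\N}j$ is bounded on $[0,T]^2$, Taylor's formula gives
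\[
0<\kappa:=\sup_{s\neq t}\frac{|j(s,t)|}{|t-s|^{\N}}<\infty .
\]
Fix $s<t$ such that $\kappa\,(t-s)^{\N}<(1+\eps)|j(s,t)|$, and put $\sigma=(s+t)/2$. Then
\begin{equation}\label{eq:half}
|j(s,\sigma)|,\ |j(t,\sigma)|\ \leq\ \kappa\Big(\frac{t-s}{2}\Big)^{\N}<\ (1+\eps)\,2^{-\N}|j(s,t)| .
\end{equation}

Set $a=\gamma_\lambda(s)$ and $b=\gamma_\lambda(t)$, and let $\Gamma(\lambda')=(\gamma_{\lambda'}(s),\gamma_{\lambda'}(t))$ for $\lambda'\in W$. In the coordinates $(x,p)=\psi_s(\lambda')$ this map reads $(x,p)\mapsto(x,\gamma_{x,p}(t-s))$, and its Jacobian at $\psi_s\lambda$ is $j(s,t)\neq0$. Hence $\Gamma$ is a diffeomorphism from a neighborhood of $\lambda$ in $W$ onto a neighborhood of $(a,b)$. By Lemma \ref{lem:min}, the only mid point of the pair $\Gamma(\lambda')$ is $\gamma_{\lambda'}(\sigma)$. So $\M$ is well defined and smooth near $(a,b)$.

For $(a,p)$ close to $\psi_s\lambda$ and $(b,p')$ close to $\psi_t\lambda$, we have in particular
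\[
\M\big(a,\gamma_{a,p}(t-s)\big)=\gamma_{a,p}(\sigma-s),\qquad
\M\big(\gamma_{b,p'}(s-t),b\big)=\gamma_{b,p'}(\sigma-t).
\]
Differentiating in $p$ and $p'$ gives $\det L_2=j(s,\sigma)/j(s,t)$ and $\det L_1=j(t,\sigma)/j(t,s)$. The claim follows from \eqref{eq:half}.
\end{proof}

\paragraph{Geometric construction}
It remains to choose two shapes that $L_1$ and $L_2$ send into the same ball.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With the notation of Proposition \ref{pro:mid}, let $C\subset\R^n$ be a closed Euclidean ball centered at $0$ whose volume $|C|$ satisfies
\[
\max(|\det L_1|,|\det L_2|)<|C|<(1+\eps)\,2^{-\N}.
\]
The preimages $L_1^{-1}(C)$ and $L_2^{-1}(C)$ are closed and have volume greater than $1$ (infinite if the map is singular). Intersecting them with closed balls of suitable radii, we obtain compact sets $A_0,B_0$ of volume $1$ with $L_1A_0\subset C$ and $L_2B_0\subset C$. For small $\rho>0$, the sets
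\[
A=a+\rho A_0,\qquad B=b+\rho B_0
\]
lie in $U$ and both have measure $\rho^n$. Their mid set is the compact set $\M(A\times B)$. Uniformly in $(\alpha,\beta)\in A_0\times B_0$,
\[
\M(a+\rho\alpha,b+\rho\beta)=\M(a,b)+\rho\,(L_1\alpha+L_2\beta)+O(\rho^2),
\]
and $L_1\alpha+L_2\beta\in2C$. So the mid set lies in a translate of $\rho\,(2+O(\rho))\,C$. For $\rho$ small enough,
\[
\mu\big(M_{1/2}(A,B)\big)\leq(2+O(\rho))^n\,|C|\,\rho^n\leq(1+\eps)\,2^{n-\N}\mu(B).\qedhere
\]
\end{proof}

\section{Brunn--Minkowski inequalities and lower Ricci bounds}\label{sec:conseq}

The inequality $\mathsf{BM}(K,N)$ requires that
\[
\mu(M_r(A,B))^{1/N}\geq\tau^{K,N}_{1-r}(\Theta)\,\mu(A)^{1/N}+\tau^{K,N}_{r}(\Theta)\,\mu(B)^{1/N}
\]
for Borel sets $A,B$ of positive measure and $r\in[0,1]$. Here $\Theta$ is the infimum of $\d$ on $A\times B$ if $K\geq0$, and its supremum if $K<0$. The inequality is a consequence of $\mathsf{CD}(K,N)$ \cite[Proposition 2.1]{St}. Of Sturm's coefficients $\tau_r^{K,N}$ we only need the property $\liminf_{\Theta\to0}\tau^{K,N}_r(\Theta)\geq r$.

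\begin{proof}[Proof of Corollary \ref{cor:BM}]
Apply Theorem \ref{thm:main} with $\eps=1$. As $\N\geq n+2$, we get $\mu(M_{1/2}(A,B))\leq\mu(B)/2$. Then $\mathsf{BM}(K,N)$ would give $2\tau^{K,N}_{1/2}(\Theta)\leq2^{-1/N}$ for some $\Theta\leq\diam U$. This is false when $U$ is small.
\end{proof}

The constant in Theorem \ref{thm:main} cannot be improved in general. In the Heisenberg groups $\N=n+2$, and the inequality of Balogh, Krist\'aly and Sipos \cite{BKS} gives $\mu(M_{1/2}(A,B))\geq\mu(B)/4$ whenever $\mu(A)=\mu(B)$. Barilari and Rizzi \cite{BR} proved inequalities of that kind for ideal structures.

Like the original argument, ours gives no contradiction for almost-Riemannian structures, where $\N=n$. The failure of $\mathsf{CD}(K,N)$ is known beyond the strict case by other methods. Magnabosco and Rossi \cite{MRalm} treated classes of almost-Riemannian structures. Rizzi and Stefani \cite{RS} treated all non-Riemannian structures with a smooth positive measure, and Navarro and Pan \cite{NP} allowed any Radon measure of full support. For non-abelian subFinsler Carnot groups with arbitrary norms, see \cite{MRcar}. These results concern the stronger condition $\mathsf{CD}(K,N)$, and do not give the bound on mid sets in Theorem \ref{thm:main}.

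\end{document}
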